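\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{Complete minors in expanders and small dense subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph with $n$ vertices, maximum degree at most $d$ and edge expansion at least $\eps d$ has a complete minor of order at least
$$c(\eps)\sqrt{nd/\log d}\ .$$
This is optimal, and it answers a question of Krivelevich and Nenadov. The branch sets are the sets of centres of large unions of balls, extracted one after the other in a way that resembles a scheme which Colbois and Maerten devised for Neumann eigenvalues. The result extends to graphs of unbounded degree, and so gives the optimal bound for small-set vertex expanders. As a consequence, a graph of density $d$ with no minor of density $D$ has a subgraph of density $(1-\theta)d$ on $O_\theta(D^2/d)$ vertices. This removes all the logarithmic factors from the density increment theorem used in the study of Hadwiger's conjecture.
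\end{abstract}

\maketitle

\section{Introduction}

This note determines, up to a constant factor, how large a complete minor an expanding graph must contain, in terms of its order and of the strength of its expansion.

Graphs are finite and simple, and $\log$ is the natural logarithm. The \emph{density} of a graph is its number of edges divided by its number of vertices. We write $\eta(G)$ for the largest order of a complete minor of $G$, and $\nabla(G)$ for the largest density of a minor of $G$. The number of edges between disjoint sets $S,S'$ is $e(S,S')$. Our starting point is a theorem of M.~Krivelevich and R.~Nenadov \cite{KN1}.

\begin{thm}\label{kn}
For every $\eps>0$ there is $\beta>0$ such that the following holds for $n$ and $d$ large enough. Let $G$ have $n$ vertices and maximum degree at most $d$. Suppose that
\begin{equation}\label{cheeger}
e(S,S^c)\ge \eps d\,|S|\qquad\text{whenever } |S|\le n/2\ ,
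\end{equation}
and that $e(S,S^c)\ge(\frac12+\eps)d\,|S|$ whenever $|S|\le\eps n$. Then $\eta(G)\ge\beta\sqrt{nd/\log d}$.
\end{thm}

\begin{rems}\label{rems}
\begin{enumerate}
\item The order of magnitude cannot be improved. By N.~Fountoulakis, D.~K\"uhn and D.~Osthus \cite{FKO}, a random graph of large average degree $d\le n/2$ has $\eta=O(\sqrt{nd/\log d})$. The same holds for random regular graphs, see \cite{KN1}. Also, a graph with $e$ edges always has $\nabla\le\sqrt{e/2}$.
\item Under (\ref{cheeger}) alone, the bound obtained in \cite{KN1} is $\beta\sqrt n$. This also follows from the separator conjecture of Alon, Seymour and Thomas \cite{AST}, recently proved by X.~Lin \cite{Lin} and by J.~Conroy, H.~Le and J.~Spalding-Jamieson \cite{CLS}. But a separator of size $O(\eta\sqrt n)$ says nothing once $\eta$ is much larger than $\sqrt n$.
\end{enumerate}
\end{rems}

In the proof of Theorem \ref{kn}, the branch sets of the minor are built one at a time, and each must keep many neighbours in the unused part of the graph. A set which loses too many of them is thrown away. This is harmless only if it has lost most of its outgoing edges too, and the second hypothesis is there to ensure it. That hypothesis excludes many expanders, for instance those which contain a clique on $2d/3$ vertices.

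There is a similar gap for vertex expansion. Suppose that each set of at most $\alpha n/t$ vertices has at least $t$ times as many outside neighbours. Minors in such graphs were studied by Krivelevich and B.~Sudakov \cite{KS}. For fixed $\alpha$, the later work \cite{KN2} gives $\eta=\Omega(\sqrt{nt/\log n})$, whereas random graphs suggest $\log t$ in place of $\log n$.

The first of these two problems is posed at the end of \cite{KN1}.

\medskip\noindent{\bf Question:} Does the conclusion of Theorem \ref{kn} hold under hypothesis (\ref{cheeger}) alone?
\medskip

To treat both kinds of expansion together, we cut graphs along vertices and edges at once, counting $d$ edges as one vertex. (The robust expanders of \cite{HKL} rest on a similar idea.) For a real number $d\ge1$ and $S\subset V(G)$, put
$$b_G(S)=\min_{Z\subset V(G)}\Big\{|Z|+\frac1d\,e(S\setminus Z,\,S^c\setminus Z)\Big\}\ .$$
Our main theorem makes no assumption on the degrees.

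\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G$ have $n\ge2$ vertices, and let $d\ge1$ and $0<\eps\le1$. If $b_G(S)\ge\eps n$ for every $S$ with $n/3\le|S|\le2n/3$, then
$$\eta(G)\ge c\,\eps^{26}\sqrt{\frac{nd}{\log(2d)}}\qquad\text{and}\qquad\nabla(G)\ge c\,\eps^{26}\sqrt{nd}\ .$$
\end{thm}

It answers the Question, and it closes the gap for vertex expansion. Below, $N(S)$ is the set of vertices outside $S$ with a neighbour in $S$.

\begin{coro}\label{exp}
There is an absolute constant $c'>0$ such that the following holds for every graph $G$ with $n\ge2$ vertices.
\begin{enumerate}
\item If $G$ has maximum degree at most $d$, where $d\ge2$, and satisfies {\rm(\ref{cheeger})}, then $\eta(G)\ge c'\eps^{26}\sqrt{nd/\log d}$.
\item If $2\le t\le\alpha n$ and $|N(S)|\ge t|S|$ whenever $|S|\le\alpha n/t$, then $\eta(G)\ge c'\sqrt{\alpha nt/\log t}$ and $\nabla(G)\ge c'\sqrt{\alpha nt}$.
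\end{enumerate}
\end{coro}

Theorem \ref{main} also applies to graphs which do not expand at all. The work of S.~Norin, L.~Postle and Z.-X.~Song \cite{NPS} on Hadwiger's conjecture relies on a \emph{density increment theorem}: a graph of large density $d$ with no minor of density $D$ has a subgraph of density at least $d/g$ on at most $gD^2/d$ vertices, where $g$ grows slowly with $D/d$. Postle \cite{Po} obtained $g=O((1+\log(D/d))^6)$, and Y.~Wang \cite{Wa} lowered the exponent to $5$. See also M.~Delcourt and Postle \cite{DP}, where a variant serves to reduce the linear Hadwiger conjecture to small graphs. We show that $g$ may be taken constant, and that almost no density need be lost.

\begin{thm}\label{dense}
There is an absolute constant $C$ such that, for $d\ge1$ and $0<\theta<1$, every graph $G$ of density at least $d$ has a subgraph of density at least $(1-\theta)d$ whose number of vertices is at most
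$$C\,\theta^{-52}\ \frac{\min\{\nabla(G)^2,\ \eta(G)^2\log(2d)\}}{d}\ .$$
\end{thm}

For $\theta=1/2$, say, both terms in the minimum are optimal. Indeed, in a random graph of large density $d$, every subgraph of density $d/2$ contains a fixed proportion of the vertices, and Remark \ref{rems}(1) applies.

\medskip
Our method has an analogue in spectral geometry. To bound Neumann eigenvalues, B.~Colbois and D.~Maerten \cite{CM} replace single balls by unions of $m$ balls of a fixed radius, with centres chosen to make the measure of the union maximal. They extract such a union and start again in what remains. As the neighbourhoods of the resulting sets are not controlled one by one, they build more sets than they need and select the good ones by a count of volume. Our construction has three similar steps, with balls of radius one. The centres are now required to form a connected set, which will be a branch set, and the union of the balls is the target that later branch sets must hit. The final count replaces the second hypothesis of Theorem \ref{kn}, since no branch set has to be thrown away along the way.

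Several ingredients are borrowed. Random walks were used to build branch sets in \cite{KS}, and their completion by shortest paths is from \cite{KN1}. The removal of non-expanding sets follows \cite{PRS} and \cite{KN1}. The reweighting in Section \ref{s3} adapts the Cheeger inequality for vertex expansion of \cite{Ro,OZ,KLT,JPV}, and the recursion in Section \ref{s4} is in the manner of \cite{LT}.

\medskip
Section \ref{s2} contains the construction, in an abstract setting, and already answers the Question. Section \ref{s3} reduces Theorem \ref{main} to that setting. Theorem \ref{dense} and Corollary \ref{exp} are derived in Section \ref{s4}.

\section{A construction by unions of balls}\label{s2}

Let $X$ be a graph with vertex set $V$, where $|V|=n\ge2$. For $T\subset V$, let $B(T)=T\cup N(T)$ be the union of the closed balls of radius one centred in $T$. A set is \emph{connected} if it induces a connected graph.

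A \emph{weighting} is a function $w\ge0$ on the edges whose total at each vertex is at most $1$. For disjoint sets $S,S'$, the weight $w(S,S')$ of the edges between them satisfies
\begin{equation}\label{wb}
w(S,S')\le\min\{|S|,\ |B(S)\cap S'|\}\ .
\end{equation}
We fix real numbers $D\ge2$ and $0<\delta\le10^{-3}$, and make two assumptions.
\begin{itemize}
\item[(H1)] All degrees are at most $D$, and their sum is at least $\delta Dn$.
\item[(H2)] There is a weighting $w$ with $w(S,V\setminus S)\ge\delta|S|$ whenever $|S|\le n/2$.
\end{itemize}

\begin{ex}
A graph of maximum degree at most $d$, $d\ge 2$, which satisfies (\ref{cheeger}) fulfils both assumptions with $D=d$, $w=1/d$ and $\delta=\min\{\eps,10^{-3}\}$. For (H1), apply (\ref{cheeger}) to single vertices.
\end{ex}

Call $W\subset V$ \emph{expanding} if $w(S,W\setminus S)\ge\delta|S|/4$ for all $S\subset W$ with $|S|\le|W|/2$. Such a set is connected. The construction depends on an integer $m\ge1$ such that
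\begin{equation}\label{m}
\delta^3mD\le n\qquad\text{and}\qquad\Lambda:=\frac{\delta^{11}m^2D}{n}\ge1\ .
\end{equation}
We associate with it the numbers
$$s=\Big\lceil\frac{\delta^4mD}{8}\Big\rceil,\qquad a=\delta^8mD,\qquad N=\Big\lfloor\frac{\delta^4n}{m}\Big\rfloor,\qquad\sigma=\delta^{-6}Ne^{-\Lambda/2}\ .$$
The first lemma provides one large union of balls whose centres pass close to prescribed sets.

\begin{lem}\label{one}
Let $W$ be expanding, and let $Y\subset W$ satisfy $|V\setminus Y|\le\delta n/4$. Let $U_1,\dots,U_q\subset W$, with $0\le q\le N$, each have at least $a$ elements. Let $\mathcal T$ be the family of connected sets $T\subset W$ such that
$$|T|\le m+1\qquad\text{and}\qquad\sum_{j=1}^q\dist(T,U_j)\le\sigma\ ,$$
distances being taken in $X[W]$. Then $\mathcal T$ is not empty, and
$$\max_{T\in\mathcal T}|B(T)\cap Y|\ge s\ .$$
\end{lem}

\begin{proof}
We bound the maximum from below by means of a random walk. Let $\mu$ be the uniform probability measure on $W$. Let $P$ be the symmetric stochastic matrix on $W$ with off-diagonal entries $w(uv)/2$ on edges and $0$ elsewhere. Its diagonal entries are at least $1/2$, so it is positive semidefinite. Its conductance
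$$\Phi=\min_{0<|S|\le|W|/2}\ \frac1{|S|}\sum_{u\in S,\,v\in W\setminus S}P_{uv}$$
is at least $\delta/8$. The discrete Cheeger inequality \cite[Lemma 3.3]{SJ} says that the second largest eigenvalue of $P$ is at most $1-\Phi^2/2$, hence at most $1-\delta^3$. Thus $0\le P\le(1-\delta^3)I+\delta^3\Pi_0$, where $\Pi_0$ is the orthogonal projection of $L^2(\mu)$ onto the constants.

Let $T$ be the set of vertices visited by the stationary walk with $m$ steps. It is connected and $|T|\le m+1$. For $U\subset W$, let $\Pi$ be multiplication by the indicator of $W\setminus U$. Then $0\le\Pi P\Pi\le(1-\delta^3\mu(U))I$, so
\begin{equation}\label{miss}
\mathbb P(T\cap U=\emptyset)=\langle\Pi1,(\Pi P\Pi)^m\Pi1\rangle\le(1-\mu(U))\,e^{-\delta^3m\mu(U)}\ .
\end{equation}

We first estimate the size of the union of balls. Let $\deg_Y(v)$ be the number of neighbours of $v$ in $Y$. By (H1),
$$\sum_{v\in Y}\deg_Y(v)\ge\delta Dn-2D|V\setminus Y|\ge\delta Dn/2\ .$$
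Apply (\ref{miss}) to the neighbours of $v$ in $Y$. Since $\delta^3mD\le n$ and $1-e^{-x}\ge x/2$ on $[0,1]$, we get $\mathbb P(v\in B(T))\ge\delta^3m\deg_Y(v)/(2n)$. Therefore $\E|B(T)\cap Y|\ge\delta^4mD/4$. We always have $|B(T)|\le(m+1)(D+1)\le3mD$, and it follows that
\begin{equation}\label{large}
\mathbb P\big(|B(T)\cap Y|\ge s\big)\ge\delta^4/24\ .
\end{equation}

We now estimate the distances. Fix $j$, and let $\mu_r$ be the measure of the set of vertices at distance at most $r$ from $U_j$. Then $\delta^3m\mu_r\ge\delta^3ma/n=\Lambda$ for all $r\ge0$. As $W$ is expanding, (\ref{wb}) gives $\mu_{r+1}-\mu_r\ge\frac\delta4\min\{\mu_r,1-\mu_r\}$. So the ratio $(1-\mu_r)/\mu_r$ is divided by at least $1+\delta/4$ at each step. For $x\ge\Lambda$ we have $e^{-x}\le e^{-\Lambda/2}/x$, and (\ref{miss}) yields
$$\E\dist(T,U_j)\le\sum_{r\ge0}(1-\mu_r)e^{-\delta^3m\mu_r}\le\frac{e^{-\Lambda/2}}{\delta^3m\mu_0}\Big(1+\frac4\delta\Big)\le\frac5\delta\,e^{-\Lambda/2}\ .$$
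By Markov's inequality, $\mathbb P(T\notin\mathcal T)\le5\delta^5<\delta^4/24$. Together with (\ref{large}), this proves the lemma.
\end{proof}

In order to start again, we must restore the expansion after a set $T$ has been removed. Call $W\subset V\setminus T$ \emph{admissible for $T$} if $|W|\ge n/3$ and the discarded set $J=V\setminus(T\cup W)$ satisfies $w(J,W)\le\delta|J|/4$.

\begin{lem}\label{prune}
Let $|T|\le\delta n/12$, and let $W$ be admissible for $T$. Then
\begin{equation}\label{adm}
\frac\delta4\,|V\setminus W|\le w(T,W)\le|T|\ ,
\end{equation}
and $W$ contains an expanding set which is admissible for $T$.
\end{lem}

\begin{proof}
Since $|W|\ge|V\setminus W|/2$, assumption (H2) gives
$$\frac\delta2|V\setminus W|\le w(V\setminus W,W)\le w(T,W)+\frac\delta4|V\setminus W|\ .$$
With (\ref{wb}), this is (\ref{adm}). In particular every admissible set has at least $2n/3$ elements. Let $W'\subset W$ be a minimal admissible set. If some $S\subset W'$ with $|S|\le|W'|/2$ had $w(S,W'\setminus S)<\delta|S|/4$, then $W'\setminus S$ would be a smaller admissible set. So $W'$ is expanding.
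\end{proof}

Iterating these two lemmas produces the branch sets. Two disjoint sets are \emph{adjacent} if an edge joins them.

\begin{coro}\label{family}
There is a sequence of at least $\delta N/6$ disjoint connected subsets of $V$, each adjacent to all but at most $\sigma$ of its predecessors. If $\sigma\le m$, they can be chosen pairwise adjacent.
\end{coro}

\begin{proof}
We may assume $N\ge1$. Put $L=8Ns/(\delta n)$ and $W_0=V$. For $i=1,\dots,N$ we construct
\begin{itemize}
\item a connected set $C_i\subset W_{i-1}$ with exactly $3m$ elements;
\item a set $A_i\subset B(C_i)$ with exactly $s$ elements;
\item an expanding set $W_i\subset W_{i-1}\setminus C_i$, admissible for $T_i=C_1\cup\dots\cup C_i$.
\end{itemize}
Note that $|T_i|\le3mN\le3\delta^4n$, so that by (\ref{adm})
\begin{equation}\label{lost}
|V\setminus W_i|\le12mN/\delta\le12\delta^3n\ .
\end{equation}

\emph{Step $i$.} Let $Y$ consist of the vertices of $W_{i-1}$ which lie in fewer than $L$ of the sets $A_1,\dots,A_{i-1}$. At most $Ns/L=\delta n/8$ vertices lie in $L$ or more of them, so $|V\setminus Y|\le\delta n/4$. Apply Lemma \ref{one} to $W_{i-1}$, to $Y$, and to those of the sets $B(C_j)\cap W_{i-1}$, $j<i$, which have at least $a$ elements. Let $T$ realise the maximum, and choose $A_i\subset B(T)\cap Y$ with $s$ elements.

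The set $T$ misses at most $\sigma$ of the prescribed sets. If $\sigma\le m$, we add to $T$ a shortest path in $X[W_{i-1}]$ to each set that it misses. In either case we have a connected set with at most $2m+1$ elements, which we enlarge inside $W_{i-1}$ to a connected set $C_i$ with $3m$ elements. If $C_i$ meets $B(C_j)\cap W_{i-1}$, then it is adjacent to $C_j$. Finally $W_{i-1}\setminus C_i$ is admissible for $T_i$, because it has more than $n/3$ elements and the discarded set has not changed. Lemma \ref{prune} then provides $W_i$.

\emph{Selection.} Say that $j$ \emph{survives} if $|B(C_j)\cap W_N|\ge a$. As the sets $W_i$ decrease, a surviving index $j$ was taken into account at every step $i>j$. It remains to show that at least $\delta N/6$ indices survive.

1) Suppose $D>\delta^{-6}$, so that $m\le8\delta^2s$. By the choice of $Y$, no vertex lies in more than $L+1$ of the sets $A_j$. By (\ref{lost}) and $mN\le\delta^4n$,
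$$\sum_{j=1}^N|A_j\setminus W_N|\le(L+1)\frac{12mN}{\delta}\le(96\delta^2+96\delta)Ns\le\frac{Ns}4\ .$$
Hence at least $N/2$ indices satisfy $|A_j\cap W_N|\ge s/2\ge a$.

2) Suppose $D\le\delta^{-6}$, so that $a\le\delta m/4$. By (\ref{adm}),
$$\sum_{j=1}^Nw(C_j,W_N)\ge\frac\delta4|T_N|=\frac34\,\delta mN\ .$$
By (\ref{wb}), each term is at most $3m$, and it is less than $a$ if $j$ does not survive. The surviving indices thus contribute at least $\delta mN/2$, and there are at least $\delta N/6$ of them.
\end{proof}

We now choose $m$. For very dense graphs we use the theorem of Kostochka \cite{Ko} and Thomason \cite{Th}: every graph with at least one edge satisfies $\nabla\le C_0\,\eta\sqrt{\log\eta}$, where $C_0$ is an absolute constant.

\begin{coro}\label{bounds}
There is an absolute constant $c_1>0$ such that, under {\rm(H1)} and {\rm(H2)},
$$\nabla(X)\ge\delta^{12}\sqrt{nD}\qquad\text{and}\qquad\eta(X)\ge c_1\delta^{13}\sqrt{nD/\log D}\ .$$
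\end{coro}

\begin{proof}
The graph has an edge, so $\nabla(X)\ge1/2$ and $\eta(X)\ge2$. Let $\ell$ be either $1$ or $\log D$. When $D\ell\le\delta^8n$, we take $m=\lceil\delta^{-6}\sqrt{n\ell/D}\,\rceil$. Then $m\le2\delta^{-6}\sqrt{n\ell/D}$, conditions (\ref{m}) hold, and
$$\Lambda\ge\ell/\delta\ ,\qquad N\ge\tfrac12\delta^{10}\sqrt{nD/\ell}-1\ .$$

Take first $\ell=1$. If $D>\delta^8n$, then $X$ itself has density at least $\delta D/2\ge\delta^{12}\sqrt{nD}$. Otherwise $e^{-\Lambda/2}\le e^{-1/(2\delta)}\le\delta^8$, so $\sigma\le\delta^2N$. Contracting the sets of Corollary \ref{family} shows that
$$\nabla(X)\ge\frac12\Big(\frac{\delta N}6-1\Big)-\sigma\ge\frac{\delta N}{24}-\frac12\ge\frac{\delta^{11}}{48}\sqrt{nD}-1\ .$$
As $\nabla(X)+1\le3\nabla(X)$, the first inequality follows.

Take now $\ell=\log D$, and suppose $D\log D\le\delta^8n$. Then $e^{-\Lambda/2}\le1/D$ and $N/m\le\delta^4n/m^2\le\delta^{16}D/\log D$, so $\sigma\le m$. Corollary \ref{family} gives
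$$2\eta(X)\ge\frac{\delta N}6+1\ge\frac{\delta^{11}}{12}\sqrt{nD/\log D}\ .$$
If instead $D\log D>\delta^8n$, then $\log\eta(X)\le\log n\le\log(\delta^{-8}D^2)\le\delta^{-1}\log D$. In this case the second inequality follows from the first one and the Kostochka--Thomason theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We look for a large subgraph of $G$ satisfying (H1) and (H2) with $D=2^jd$. We have no control on $j$. However, $\delta$ will decrease only polynomially in $j$, and the factor $\sqrt D$ in Corollary \ref{bounds} will compensate for this.

\begin{lem}\label{scale}
Let $G$ be as in Theorem \ref{main}. There are an integer $j\ge1$ and an induced subgraph $X=G[W]$ with $|W|>2n/3$ such that
\begin{enumerate}
\item the degrees of $X$ are at most $D=2^jd$, and their sum is at least $\eps D|W|/(8j^2)$;
\item $b_X(S)\ge\eps|S|/2$ for all $S\subset W$ with $|S|\le|W|/2$.
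\end{enumerate}
\end{lem}

\begin{proof}
For $S\subset W\subset V(G)$, an edge leaving $W\setminus S$ either leaves $W$ or ends in $S$. Therefore
\begin{equation}\label{sub}
b_G(W\setminus S)\le b_G(W)+b_{G[W]}(S)\le b_G(W)+|S|\ .
\end{equation}
Consider the pairs $(W,j)$, with $j\ge1$, such that $|W|\ge n/3$, the degrees of $G[W]$ are at most $2^jd$, and
$$b_G(W)\le\frac\eps2(n-|W|)+\frac{\eps n}{4j}\ .$$
The pair $(V(G),j)$ qualifies for large $j$. The right-hand side is less than $\eps n$, so the hypothesis on $G$ forces $|W|>2n/3$ for every such pair. Choose one with $j$ minimal, and then with $|W|$ minimal.

If a set $S$ violated (2), then $(W\setminus S,j)$ would qualify by (\ref{sub}). This proves (2).

If $j=1$, then (2) applied to single vertices shows that all degrees are at least $\eps d/2$, which gives (1). If $j\ge2$, let $S$ be the set of vertices of degree greater than $D/2$ in $X$. We must have $|S|>\eps n/(4j(j-1))$, since otherwise $(W\setminus S,j-1)$ would qualify by (\ref{sub}). Again (1) follows.
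\end{proof}

In \cite{KLT,JPV}, the passage from vertex expansion to a weighting costs the logarithm of the maximum degree. Since our cuts may also use edges, it costs only $\log(D/d)$ here.

\begin{lem}\label{weight}
The graph $X$ of Lemma \ref{scale} has a weighting $w$ such that $w(S,W\setminus S)\ge10^{-5}\eps^2|S|/j$ whenever $|S|\le|W|/2$.
\end{lem}

\begin{proof}
Sums over $uv$ run over the edges of $X$, and $\|f\|^2=\sum_{u\in W}f_u^2$. Set
$$\lambda=\max_w\min_Q\sum_{uv}w(uv)\,(Q_{uu}+Q_{vv}-2Q_{uv})\ ,$$
where $w$ ranges over the weightings, and $Q$ over the positive semidefinite matrices of trace $1$ which annihilate the constants. As $X$ is connected, $\lambda>0$. Take an optimal $w$, and let $Q$ be the projection onto the line spanned by $\mathbf 1_S-|S|/|W|$. This gives $w(S,W\setminus S)\ge\lambda|S|/2$ for $0<|S|\le|W|/2$. It remains to bound $\lambda$ from below.

By the minimax theorem, there is a matrix $Q$ for which the sum is at most $\lambda$ for every $w$. By linear programming duality, there are then numbers $z_u\ge0$ with
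$$\sum_uz_u=\lambda\ ,\qquad Q_{uu}+Q_{vv}-2Q_{uv}\le z_u+z_v\quad\text{on every edge } uv\ .$$
Let $f$ be a centred Gaussian vector with covariance $Q$. Then $\sum_uf_u=0$ and $\E\|f\|^2=1$. Put $K=2^j$, $L=8\log K$, and
$$y_{uv}=\big((f_u-f_v)^2-L(z_u+z_v)\big)_+\ ,\qquad R=L\lambda+\frac Kd\sum_{uv}y_{uv}\ .$$
A standard normal variable $\xi$ satisfies $\E(\xi^2-L)_+\le\frac4e\,\E e^{(\xi^2-L)/4}\le3K^{-2}$. Hence $\E y_{uv}\le3K^{-2}(z_u+z_v)$. The degrees are at most $Kd$, so $\E R\le(L+3)\lambda\le9j\lambda$. We can therefore fix an outcome with
\begin{equation}\label{R}
0<R\le9j\lambda\|f\|^2\ .
\end{equation}
Subtract a median from $f$, which does not decrease its norm, and let $\varphi$ be the positive or the negative part of the result, whichever has the larger norm. Then $\varphi\ge0$ is supported on at most $|W|/2$ vertices, $\|\varphi\|^2\ge\|f\|^2/2$, and on every edge
\begin{equation}\label{edge}
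(\varphi_u-\varphi_v)^2\le Lz_u+Lz_v+y_{uv}\ .
\end{equation}

Let $r_u=\sqrt{3Lz_u}$, so that $\sum_ur_u^2\le3R$. For $\tau>0$, let
$$S_\tau=\{u:\varphi_u>\tau\}\ ,\qquad Z_\tau=\{u:|\varphi_u-\tau|\le r_u\}\ .$$
An edge $uv$ which leaves $S_\tau$ and has no end in $Z_\tau$ satisfies $|\varphi_u-\varphi_v|>\max\{r_u,r_v\}$. By (\ref{edge}), it then satisfies $|\varphi_u-\varphi_v|\le\sqrt{3y_{uv}}$. We bound $b_X(S_\tau)$ by means of $Z_\tau$, and integrate Lemma \ref{scale}(2) against $2\tau\,d\tau$. This gives
\begin{align*}
\frac\eps2\|\varphi\|^2&\le\sum_u4r_u(\varphi_u+r_u)+\frac1d\sum_{uv}\sqrt{3y_{uv}}\,(\varphi_u+\varphi_v)\\
&\le4\sqrt{3R}\,\|\varphi\|+12R+\sqrt{6R}\,\|\varphi\|\ ,
\end{align*}
by the Cauchy--Schwarz inequality and $\sum_{uv}(\varphi_u+\varphi_v)^2\le2Kd\|\varphi\|^2$. So $x=\sqrt R/\|\varphi\|$ satisfies $10x+12x^2\ge\eps/2$, whence $x\ge\eps/44$. On the other hand $x^2\le18j\lambda$ by (\ref{R}). Thus $\lambda/2\ge10^{-5}\eps^2/j$.
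\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{scale} and \ref{weight}, the graph $X$ satisfies (H1) and (H2) with $D=2^jd$ and $\delta=10^{-5}\eps^2/j^2$. It has more than $2n/3$ vertices, and $\log D\le j\log(2d)$. Corollary \ref{bounds} gives, for an absolute constant $c_2>0$,
$$\eta(G)\ge c_2\,\frac{2^{j/2}}{j^{27}}\,\eps^{26}\sqrt{\frac{nd}{\log(2d)}}\ ,\qquad\nabla(G)\ge c_2\,\frac{2^{j/2}}{j^{27}}\,\eps^{26}\sqrt{nd}\ .$$
The theorem follows, because $\inf_{j\ge1}2^{j/2}j^{-27}>0$.
\end{proof}

\section{Proofs of Theorem \ref{dense} and Corollary \ref{exp}}\label{s4}

The dependence on $\eps$ in Theorem \ref{main} is polynomial, so we can cut a graph repeatedly at a summable cost. Fix $d\ge1$. A \emph{cover} of a graph $H$ is a family of nonempty sets $V_i$ with union $V(H)$. An edge is \emph{uncovered} if no $V_i$ contains both of its ends. The \emph{excess} of the cover is $y+e_0/d$, where $y=\sum_i|V_i|-|V(H)|$ and $e_0$ is the number of uncovered edges.

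\begin{lem}\label{cover}
Let $G$ have $n$ vertices, let $0<\theta<1$, and let $c$ be the constant of Theorem \ref{main}. Put
$$\Gamma=\frac{\min\{\nabla(G)^2,\ \eta(G)^2\log(2d)\}}d\ ,\qquad M=\max\Big\{1,\ \frac3{c^2}\Big(\frac{400}\theta\Big)^{52}\Gamma\Big\}\ .$$
Then $G$ has a cover of excess at most $\theta n$ by sets with at most $M$ elements.
\end{lem}

\begin{proof}
For an induced subgraph $H$, let $F(H)$ be the least excess of a cover by sets with at most $M$ elements. It vanishes if $H$ has at most $M$ vertices. Put $\eps(x)=\frac\theta{400}\big(\frac M{3x}\big)^{1/52}$. It suffices to prove, by induction on $x=|V(H)|$, that
$$F(H)\le x\,\big(\theta-400\,\eps(x)\big)\qquad\text{whenever } x\ge M/3\ .$$
The right-hand side is nonnegative, so this holds for $x\le M$.

Let $x>M$, so that $x\ge2$, and write $\eps=\eps(x)\le1/400$. We have $\eps^{52}\ge\Gamma/(c^2x)$, and $\eta$ and $\nabla$ do not increase on passing to $H$. By Theorem \ref{main}, there is thus a set $S$ with $x/3\le|S|\le2x/3$ and $b_H(S)\le\eps x$. Let $Z$ realise $b_H(S)$, and let $H'$ and $H''$ be induced by $S\cup Z$ and $(V(H)\setminus S)\cup Z$. Their orders $x',x''$ lie in $[x/3,3x/4]$, and $x'+x''=x+|Z|\le(1+\eps)x$. Putting together covers of $H'$ and $H''$ gives
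$$F(H)\le F(H')+F(H'')+b_H(S)\ .$$
Since $(4/3)^{1/52}\ge1.005$, we have $0\le\theta-400\eps(x')\le\theta-402\eps$, and likewise for $x''$. By induction,
$$F(H)\le(1+\eps)x(\theta-402\eps)+\eps x\le x(\theta-400\eps)\ .$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Take the cover of Lemma \ref{cover}, so that $e_0\le d(\theta n-y)$. The graphs $G[V_i]$ have together $n+y$ vertices and at least
$$dn-e_0\ge d\big((1-\theta)n+y\big)\ge(1-\theta)\,d\,(n+y)$$
edges. One of them therefore has density at least $(1-\theta)d$. It has at least two vertices, so $M>1$, and its order is at most $3c^{-2}(400/\theta)^{52}\,\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exp}]
(1) Each vertex meets at most $d$ edges, so $b_G(S)\ge e(S,S^c)/d$. By (\ref{cheeger}), this is at least $\eps n/3$ when $n/3\le|S|\le2n/3$. Theorem \ref{main} applies.

(2) Apply Lemma \ref{cover} with $d=t$ and $\theta=1/100$. Call a vertex \emph{good} if it lies in only one set of the cover and meets at most $t/4$ uncovered edges. At most $y+8e_0/t\le8n/100$ vertices are not good, while $\sum_i|V_i|\le101n/100$. So there is a set $V_i$ of which at least three quarters are good.

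Since $t\ge2$, we can choose a set $S$ of $\lceil3|V_i|/(2t)\rceil$ good vertices in $V_i$. Every edge from $S$ to the complement of $V_i$ is uncovered, so
$$|N(S)|\le|V_i|+\frac t4|S|\le\Big(\frac23+\frac14\Big)t|S|<t|S|\ .$$
The hypothesis forces $|S|>\alpha n/t\ge1$. Then $|S|\ge2$, which implies $|S|\le3|V_i|/t$. Hence $M\ge|V_i|\ge\max\{2,\alpha n/3\}$. So $\Gamma$ is at least an absolute constant times $\alpha n$, and both inequalities follow.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Suppose that every $x$-vertex graph with no subgraph isomorphic to a given graph $H$ has $O(x^{1+\gamma})$ edges, where $0<\gamma<1$. An $H$-free graph of density $d/2$ then has $\Omega(d^{1/\gamma})$ vertices. By Theorem \ref{dense}, every $H$-free graph of density $d\ge1$ thus has a minor of density $\Omega(d^{(1+\gamma)/(2\gamma)})$. For complete bipartite graphs and even cycles, these are the bounds of \cite{KS}.
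\item We have not tried to optimise the exponents $26$ and $52$, and we claim optimality only for fixed $\eps$ and $\theta$. For bounded $d$, the separator theorem of \cite{Lin,CLS} gives a linear dependence on $\eps$.
\end{enumerate}
\end{rems}

\end{document}
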